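\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\lz}{\mathbin{\lozenge}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Compact idempotents in Banach algebras]{Compact idempotents and
peak idempotents in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Neal proved that the compact projections of an approximately
unital operator algebra are the decreasing limits of its peak projections.
We extend this to all Banach algebras and their closed real Jordan
subalgebras, and to idempotents $q$ of any norm. The peaking elements may be
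chosen with $\|a^k\|\le\|q\|+\epsilon_k$, for any prescribed sequence
$(\epsilon_k)$ which decays more slowly than every geometric sequence. They
may be chosen contractive for projections on Hilbert space and for hermitian
idempotents on $L^p$, $1<p<\infty$. In general the error term is optimal, even
on $\ell^p$ for $p\neq2$. The example which shows this disproves a conjecture
of Blecher and Phillips.
\end{abstract}

\maketitle

\section{Introduction and notation}

A Banach algebra in this paper may be real or complex, and need not have any
kind of approximate identity. The classical example of a topology carried by
such an algebra comes from the peak sets of a uniform algebra $A$. By
Glicksberg's theorem \cite{Gl}, a closed set is an intersection of peak sets
exactly when its characteristic function lies in $A^{\perp\perp}$. Akemann's
closed projections \cite{Ake} give a meaning to this statement for unital
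algebras of Hilbert space operators, and it was proved there through the work
of Hay, Blecher, Neal and Read \cite{Hay,BHN,Read,BRI}.

Blecher and Neal \cite[Theorem 3.4]{BN} then treated an operator algebra $A$
with a contractive approximate identity (cai). They showed that its compact
projections are the decreasing limits of peak projections, that no limit is
needed if $A$ is separable, and that the peaking elements may be taken to
satisfy $\|1-2a\|\le1$. Blecher and Read removed the cai from the first two
statements \cite[Section 6]{BRII}. They also showed that a peak projection of
a containing $C^*$-algebra is a peak projection for $A$ if it lies in
$A^{\perp\perp}$ \cite[Corollary 4.5]{BRord}. The theorem was later extended
to approximately unital Jordan operator algebras \cite[Theorem 8.4]{BNJ}.

These results all concern orthogonal projections on Hilbert space. Blecher and
Ozawa \cite{BO} carried much of the surrounding theory over to Banach algebras,
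for ideals which are assumed to have a real positive approximate identity, but
thought it unlikely that the noncommutative topology would generalize much
further. Blecher and Phillips \cite{BP} studied algebras on $L^p$ spaces, and
announced a sequel on their noncommutative topology, which we have not seen.
They conjectured an $L^p$ version of Read's theorem \cite{Read}, the result
which supplies the peaking contractions on Hilbert space.

We show here that the theorem of Blecher and Neal extends to every Banach
algebra, and we find the exact price of the extension. In Section 2 we prove
that compactness of an idempotent may be tested in any containing Banach
algebra, which generalizes the main result of \cite{Hay} and its Jordan
variant in \cite{BNJ}. We also give a Urysohn lemma. Section 3 contains our
main result, Theorem \ref{main}. It says that every compact idempotent $q$ is
a decreasing limit of peak idempotents, and is itself a peak idempotent if the
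algebra is separable and Arens regular. The peaking elements satisfy
\[
\|a^k\|\le\|q\|+\epsilon_k,\qquad \|1-2a^k\|\le\|1-2q\|+\epsilon_k,
\qquad k\ge1,
\]
for any prescribed positive numbers with $\liminf_k\epsilon_k^{1/k}\ge1$.
For orthogonal projections, and for hermitian idempotents on $L^p$, they may
also be taken contractive, and \cite[Theorem 3.4]{BN} is a special case.
Even in the setting of that theorem the second estimate adds something. It is
observed at the end of \cite{BN} that the inequality $\|1-2a\|\le1$ need not
pass to powers, and the estimate says how nearly it can be made to do so.

In Section 4 we show that the condition on $(\epsilon_k)$ is necessary for
each of the two estimates. In particular, the statement one would first hope
for, that contractions suffice whenever $\|q\|=1$, is false. It fails on
$\ell^p$ for every $p\ne2$, and so does the conjecture of Blecher and
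Phillips.

Our peaking elements are infinite convex combinations in which each term
nearly absorbs the earlier ones. This device goes back to Bishop \cite{Bi} and
Cohen \cite{Co}, and was used for random walks by Rosenblatt \cite{Ro} and by
Kaimanovich and Vershik \cite{KV}. The closest construction in general Banach
algebras is Sinclair's, of analytic semigroups from a countable bounded
approximate identity \cite{Si}. In the complex, unital, separable case that
construction is another route to a power bounded peaking element. We need the
finer fact that all powers can be kept near a prescribed convex set.

We turn to notation. Throughout, $B$ is a Banach algebra with an identity of
norm $1$, and scalars are identified with multiples of the identity. Also, $A$
is a \emph{closed real Jordan subalgebra} of $B$, that is, a closed real
linear subspace which contains the square of each of its elements. Then $A$
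contains $x^k$, $xy+yx$ and $xyz+zyx$ whenever $x,y,z\in A$ and $k\ge1$.
Every Banach algebra is such an $A$, with $B$ a unitization. We write
$\frac12\mathfrak F_A=\{a\in A:\|1-2a\|\le1\}$, a subset of the closed unit
ball $\Ball(A)$. Outside the examples, complex spaces are regarded as real
ones. This does not change the bidual, its weak* topology, or its products.

The weak* closure in $B^{**}$ of a set $S\subset B$ is written $\wt S$. Thus
$\wt A=A^{\perp\perp}\cong A^{**}$. The first Arens product $\xi\sq\zeta$ on
$B^{**}$ is weak* continuous in $\xi$, and the second, $\xi\lz\zeta$, is weak*
continuous in $\zeta$. They agree if one factor is in $B$. If they always
agree then $B$ is \emph{Arens regular} (see \cite{Dal}). An
\emph{$L^p$-operator algebra} is a closed algebra of operators on a complex
$L^p$ space. These are Arens regular if $1<p<\infty$ (see
\cite[Section 2]{BP}).

We shall use repeatedly the following well known form of Mazur's theorem
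(cf.\ \cite[Lemma 1.1]{BO}).

\begin{proposition}\label{mazur}
Let $C\subset B$ be convex and $\xi\in\wt C$. Let $T$ be a bounded linear map
from $B$ to a Banach space $Y$, and suppose that $y\in Y$ and
$\|T^{**}\xi-y\|<r$. Then $\xi$ is in the weak* closure of
$\{x\in C:\|Tx-y\|\le r\}$.
\end{proposition}

\begin{proof}
Otherwise $\|Tx-y\|>r$ on $C\cap U$, for some convex weak* open neighborhood
$U$ of $\xi$. By the Hahn--Banach theorem there is $\varphi\in\Ball(Y^*)$ with
$\varphi(Tx-y)\ge r$ on $C\cap U$. Since $\xi\in\wt{C\cap U}$, this gives
$\|T^{**}\xi-y\|\ge r$.
\end{proof}

\section{Compact idempotents and a Urysohn lemma}

For $q\in B^{**}$ put
\[
F_q=\{x\in B:xq=qx=q\},\qquad D_q=\{x\in B:xq=qx=0\}=1-F_q .
\]
We call $q$ \emph{closed} if $q\in\wt{F_q}$, and \emph{compact for $A$} if
$q\in\wt{A\cap F_q}$. A closed $q$ satisfies $q\sq q=q=q\lz q$, so we speak of
closed and compact idempotents. A projection in the bidual of a unital
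$C^*$-algebra is closed in this sense iff it is closed in Akemann's. If $A$ is
an approximately unital operator algebra, then by \cite[Theorem 2.2]{BN} and
Theorem \ref{hay} below, a projection is compact for $A$ iff it is compact in
the sense of \cite{BN}.

For closed $u,v$ we write $u\le v$ if $F_v\subset F_u$. This is the same as
\begin{equation}\label{order}
v\sq u=u=u\lz v .
\end{equation}
Indeed, if $F_v\subset F_u$ then \eqref{order} follows by letting $x\in F_v$
tend to $v$. Conversely, \eqref{order} gives $xu=(xv)\sq u=u$ and
$ux=u\lz(vx)=u$ for $x\in F_v$. We call $u$ and $v$ \emph{equivalent} if
$F_u=F_v$. If $B$ is Arens regular then \eqref{order} is the usual ordering of
idempotents, and equivalent closed idempotents are equal.

\begin{theorem}\label{hay}
For $q\in B^{**}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $q$ is closed and $q\in A^{\perp\perp}$,
\item[(ii)] $q$ is compact for $A$.
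\end{enumerate}
If these hold then $\wt{A\cap F_q}=q+(\wt A\cap\wt{D_q})$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and write $D=D_q$ and $q^\perp=1-q$.
Define
\[
P(x)=\tfrac12\bigl(q^\perp\sq(xq^\perp)+(q^\perp x)\lz q^\perp\bigr),
\qquad x\in B .
\]
Like any bounded linear map into a dual space, $P$ extends to a bounded weak*
continuous map on $B^{**}$. For every net $(e_t)$ in $B$ with weak* limit
$q^\perp$ we have
\[
P(x)=\tfrac12\lim_s\lim_t\,(e_sxe_t+e_txe_s),\qquad x\in B,
\]
the limits being weak*. Taking $e_t\in D$, and using $DBD\subset D$, we see
that $P(B^{**})\subset\wt D$. Since $P$ fixes $D$ pointwise, it is a
projection onto $\wt D$. We may instead take $e_t\in1-A$, because $q\in\wt A$.
Then $e_sxe_t+e_txe_s\in A$ for $x\in A$, and so $P(\wt A)\subset\wt A$. It
follows that
\[
\wt A+\wt D=\{\xi\in B^{**}:\xi-P\xi\in\wt A\},
\]
which is norm closed.

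The rest is standard duality. Let $\pi:B\to B/D$ be the quotient map and
$T=\pi|_A$. The map $\pi^{**}$ is an open surjection with kernel $\wt D$, so
$T^{**}=\pi^{**}|_{\wt A}$ has closed range. By the closed range theorem $T^*$
and $T$ have closed range, and $\ker T^{**}=(\ker T)^{\perp\perp}$. That is,
$\wt A\cap\wt D=\wt{A\cap D}$. Now $\pi(1)=\pi^{**}(q)$ is in the weak closure
of $T(A)$, so $\pi(1)=T(x_0)$ for some $x_0\in A$. Thus
$A\cap F_q=x_0+(A\cap D)$, whose weak* closure is $x_0+(\wt A\cap\wt D)$.
Since $q-x_0\in\wt A\cap\wt D$, this proves (ii) and the last assertion.
\end{proof}

We say that a set $C$ is \emph{admissible} for $q$ if it is a norm closed
convex subset of $F_q$ with $q\in\wt C$. Thus $q$ is compact for $A$ iff
$A\cap F_q$ is admissible. By Proposition \ref{mazur}, an admissible set
remains admissible if we impose on its elements $x$ finitely many conditions
of the forms
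\begin{equation}\label{cut}
\|x-w\|\le\|q-w\|+\eta,\quad \|xd\|\le\eta,\quad\|dx\|\le\eta,\quad
|\varphi(x-q)|\le\eta,
\end{equation}
where $w\in B$, $d\in D_q$, $\varphi\in B^*$ and $\eta>0$.

Sometimes the $\eta$ in the first condition can be removed. The next lemma
adapts the usual proof that $M$-ideals are proximinal (see \cite{HWW}). The
idea of using $M$-ideals at this point is from \cite{Bl} and
\cite[Section 5]{BO}.

\begin{lemma}\label{exact}
Let $C$ be admissible for $q$, and let $w\in B$ and $r>0$ satisfy
$\|q-w\|\le r$. Suppose that there is $z\in\wt C$ with
\[
\|(1-t)x+tz-w\|\le\max\{r,(1-t)\|x-w\|\},\qquad x\in C,\ 0\le t\le1 .
\]
Then $C'=\{x\in C:\|x-w\|\le r\}$ is admissible for $q$.
\end{lemma}

\begin{proof}
For $0<t\le1$ let $C_t=\{x\in C:\|x-w\|\le(1+t)r\}$, an admissible set. Let
$x\in C_t$. The hypothesis gives $\|z-w\|\le r$ and $\|(1-t)x+tz-w\|\le r$.
By two applications of Proposition \ref{mazur} there is $y\in C$ with
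$\|y-w\|\le2r$, such that $x'=(1-t)x+ty$ lies in $C_{t/2}$. We have
$\|x'-x\|\le4rt$. Repeating this step gives a sequence which converges to a
point of $C'$ within $8rt$ of $x$. Hence
$q\in\wt{C_t}\subset\wt{C'}+8rt\Ball(B^{**})$. Now let $t\to0$.
\end{proof}

Suppose that $B$ is Arens regular. We call an idempotent $v\in B^{**}$
\emph{splitting} if
\[
\|\xi+\zeta\|=\max\{\|\xi\|,\|\zeta\|\},\qquad
\xi\in vB^{**}v,\quad\zeta\in(1-v)B^{**}(1-v).
\]
Then $v$, $1-v$ and $1-2v$ are contractions. Projections in the bidual of a
$C^*$-algebra are splitting. So are hermitian idempotents (those with
$\|\exp(itv)\|=1$ for real $t$) in the bidual of a unital $L^p$-operator
algebra, $1<p<\infty$. Indeed such a bidual has a unital isometric
representation on an $L^p$ space, and for $p\ne2$ a hermitian idempotent on
that space is multiplication by a characteristic function (see
\cite[Section 2]{BP}).

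For the following result in the case of operator algebras, compare
\cite[Theorem 2.1]{BN}, \cite[Theorem 6.6]{BRII} and \cite[Section 4]{BRord}.

\begin{theorem}[A Urysohn lemma]\label{ury}
Let $B$ be Arens regular, and let $q$ be splitting and compact for $A$. Then
$F_q\cap\Ball(A)$ is admissible for $q$. If also $A^{\perp\perp}$ has an
identity $e$ which is splitting, then $F_q\cap\frac12\mathfrak F_A$ is
admissible for $q$.
\end{theorem}

\begin{proof}
Let $C=A\cap F_q$ and $x\in C$. For $s\ge0$ we have
$\|q+s(x-q)\|=\max\{\|q\|,s\|x-q\|\}$. In particular $\|x-q\|\le\|x\|$. Taking
$s=1-t$, we see that Lemma \ref{exact} applies with $z=q$, $w=0$ and $r=1$.

For the second assertion let $z=\frac12(q+e)$. In the notation of the proof of
Theorem \ref{hay}, $e-q=q^\perp eq^\perp=P(e)\in\wt A\cap\wt{D_q}$. So
$z\in\wt C$ by that theorem. Put $v=2z-1=q-(1-e)$ and $y=2x-q-e$. Then
$2x-1=v+y$, and $ey=ye=y$, and $qy=yq=0$. Since $e$ and $q$ are splitting,
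\[
\|v+sy\|=\max\{\|1-e\|,\|q\|,s\|y\|\},\qquad s\ge0 .
\]
Hence $\|y\|\le\|2x-1\|$, and
\[
\|2((1-t)x+tz)-1\|=\|v+(1-t)y\|\le\max\{1,(1-t)\|2x-1\|\}.
\]
So Lemma \ref{exact} applies with $w=r=\frac12$.
\end{proof}

{\bf Remark.} Theorem \ref{hay} is false for operator systems. Let $B$ be the
unitization of the $C^*$-algebra $c_0\oplus c_0$, and let
\[
X=\mathbb C1+\{(y,\Delta y):y\in c_0\},\qquad(\Delta y)_n=y_n-y_{n+1}.
\]
Let $1-q$ be the support projection of $c_0\oplus0$, so that $q$ is closed.
If $y_n=\max\{1-n/N,0\}$ then $(y,\Delta y)\to1-q$ weak* as $N\to\infty$. Thus
$q\in X^{\perp\perp}$. But $\Delta$ is one-to-one on $c_0$, so
$X\cap F_q=\{1\}$.

\section{Compact idempotents and peak idempotents}

We say that $a\in B$ \emph{peaks at} $u\in B^{**}$ if $a$ is power bounded,
$\|a^k-a^{k+1}\|\to0$, and $u$ is a weak* cluster point of $(a^k)$. If $a\in A$
we call $u$ a \emph{peak idempotent for $A$}. The relation to the peak
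projections of \cite{Hay,BN} is explained at the end of this section.

\begin{lemma}\label{basic}
Suppose that $a$ peaks at $u$. Then $a\in F_u$ and $u$ is closed, and $u$ is
compact for $A$ if $a\in A$. A closed idempotent $v$ satisfies $v\le u$ iff
$a\in F_v$. If $B$ is Arens regular then $a^k\to u$ weak*.
\end{lemma}

\begin{proof}
Since $a^k(1-a)\to0$, we have $u(1-a)=(1-a)u=0$. So $a^k\in F_u$ for all $k$,
which gives the first assertion. If $v\le u$ then $a\in F_u\subset F_v$. If
$a\in F_v$ then $a^kv=v=va^k$, so that $u\sq v=v=v\lz u$ and $v\le u$. It
follows that any two cluster points of $(a^k)$ are equivalent, hence equal if
$B$ is Arens regular.
\end{proof}

The next lemma says that nearly orthogonal perturbations of a scalar act
nearly independently on all of its powers at once.

\begin{lemma}\label{step}
Let $b\in B$, let $0\le s<\rho$ and $t>0$, and let $G\subset B$ be bounded.
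Suppose that $\rho^{-k}b^k\to0$, and that $\rho^{-k}(s+tf)^k\to0$ uniformly for
$f\in G$. Given $\eta>0$ there is $\gamma>0$ with the following property. If
$f\in G$, $\|f(b-s)\|\le\gamma$ and $\|(b-s)f\|\le\gamma$, then
$\rho^{-k}(b+tf)^k\to0$ and
\[
\|(b+tf)^k-b^k-(s+tf)^k+s^k\|\le\eta\rho^k,\qquad k\ge1 .
\]
\end{lemma}

\begin{proof}
Dividing $b,s,t$ by $\rho$, we may assume that $\rho=1$. We may also assume
that $\eta<1$. Put $d=b-s$, and
\[
R_k=b^k+(s+tf)^k-s^k,\qquad E_k=(b+tf)^k-R_k .
\]
Choose $N$ so that $\|R_k\|\le\eta/3$ for all $k\ge N$ and $f\in G$. Expanding
$(s+d+tf)^k$, we see that $E_k$ is a linear combination of words in $d$ and
$f$ in which both letters occur. Each such word contains $df$ or $fd$. Since
$G$ is bounded, a small enough $\gamma$ ensures that $\|E_k\|\le\eta/3$ for
$k<2N$.

It follows that $\|(b+tf)^k\|\le2\eta/3$ for $N\le k<2N$. Every $k\ge N$ is a
sum of $\lfloor k/N\rfloor$ integers in this range, so
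$\|(b+tf)^k\|\le(2\eta/3)^{\lfloor k/N\rfloor}$. Hence $(b+tf)^k\to0$, and
$\|E_k\|\le2\eta/3+\eta/3$ for $k\ge N$.
\end{proof}

We use this lemma twice. The first use gives elements whose powers all stay
near a given convex set.

\begin{lemma}\label{first}
If $C$ is admissible for $q$ and $\epsilon>0$, then there is $g\in C$ with
$\dist(g^k,C)<\epsilon$ for all $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{cut} we may assume that $C$ is bounded by $M=\|q\|+1$. Choose
$0<\delta\le1/(2M)$ with $8\delta M^2<\epsilon/2$. Put
\[
r_n=(1-\delta)^n,\qquad s_n=1-r_n,\qquad t_n=s_n-s_{n-1}=\delta r_{n-1}.
\]
For $f\in C$ we have $\|s_{n-1}+t_nf\|\le s_{n-1}+t_nM\le1-r_{n-1}/2<1$.

Starting from $b_0=0$, we choose $f_n\in C$ so that $b_n=b_{n-1}+t_nf_n$
satisfies $\lim_kb_n^k=0$ and
\begin{equation}\label{tel}
\|b_n^k-b_{n-1}^k-(s_{n-1}+t_nf_n)^k+s_{n-1}^k\|\le2^{-n-1}\epsilon,
\qquad k\ge1 .
\end{equation}
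This is possible by Lemma \ref{step}, with $\rho=1$ and $G=C$, and by
\eqref{cut}, since $b_{n-1}-s_{n-1}=\sum_{j<n}t_j(f_j-1)\in D_q$. Let
\[
g=\lim_nb_n=\sum_{n\ge1}t_nf_n,\qquad
y_k=\sum_{n\ge1}(s_n^k-s_{n-1}^k)f_n .
\]
In both series the coefficients are positive with sum $1$, so $g,y_k\in C$.
Also $y_1=g$. For $k\ge2$, summing \eqref{tel} over $n$ gives
\[
\|g^k-y_k\|\le\frac\epsilon2+
\sum_{n\ge1}\sum_{j=2}^k\binom kj s_{n-1}^{k-j}t_n^j\,\|f_n^j-f_n\| .
\]
Now $\|f_n^j-f_n\|\le2M^j$ and $2\binom kj\le k(k-1)\binom{k-2}{j-2}$. So the
inner sum is at most
\begin{align*}
k(k-1)(t_nM)^2(s_{n-1}+t_nM)^{k-2}
&\le\delta M^2k(k-1)\,r_{n-1}(r_{n-1}-r_n)(1-\tfrac12r_{n-1})^{k-2}\\
&\le2\delta M^2k(k-1)\int_{r_n}^{r_{n-1}}r\,(1-\tfrac12r)^{k-2}\,dr,
\end{align*}
where we used $r\le r_{n-1}\le2r$ on the interval of integration. Summing over
$n$ and substituting $r=2x$, we find that the double sum is at most
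\[
8\delta M^2k(k-1)\int_0^1x(1-x)^{k-2}\,dx=8\delta M^2<\epsilon/2 .\qedhere
\]
\end{proof}

We call a sequence $(\epsilon_k)_{k\ge1}$ of positive numbers
\emph{subexponential} if $\liminf_k\epsilon_k^{1/k}\ge1$. Equivalently,
$\inf_k\epsilon_k\rho^{-k}>0$ whenever $0<\rho<1$. An example is
$\epsilon\exp(-k/\log(k+1))$, for any $\epsilon>0$. We now repeat the
construction, taking as its terms the elements just found.

\begin{proposition}\label{second}
Let $C$ be admissible for $q$, let $S\subset D_q$ be countable, let
$W\subset B$ be finite, and let $(\epsilon_k)$ be subexponential. Then there
is a power bounded $a\in C$ such that:
\begin{enumerate}
\item[(a)] $\dist(a^k,C)\le\min\{\epsilon_k,1/k\}$ and
$\|a^k-w\|\le\|q-w\|+\epsilon_k$, for all $k\ge1$ and $w\in W$,
\item[(b)] $a^kd\to0$ and $da^k\to0$ in norm, for all $d\in S$,
\item[(c)] $\sup_kk\|a^k-a^{k+1}\|<\infty$.
\end{enumerate}
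\end{proposition}

\begin{proof}
We may assume that $\epsilon_k\le1/k$, that $0\in W$, and that
$S=\{d_1,d_2,\dots\}$. Put $s_n=1-2^{-n}$ and $\rho_n=s_{n+1}$. Since
$(\epsilon_k)$ is subexponential, there are numbers $0<\eta_n\le\frac12$ with
$3\eta_n\rho_n^k\le2^{-n}\epsilon_k$ for all $n,k\ge1$. Thus
\begin{equation}\label{eta}
\sum_{n\ge1}\eta_n\rho_n^k\le\epsilon_k/3,\qquad k\ge1 .
\end{equation}
Let $M=\|q\|+1$ and $G=\{f\in B:\|f^j\|\le M\text{ for all }j\}$. By the
binomial theorem, $\|(s_{n-1}+2^{-n}f)^k\|\le Ms_n^k$ for $f\in G$.

Starting from $b_0=0$, we choose $f_n\in C\cap G$ so that
$b_n=b_{n-1}+2^{-n}f_n$ satisfies $\lim_k\rho_n^{-k}b_n^k=0$. Given $b_{n-1}$,
apply Lemma \ref{step} to $G$ and
$(b,s,t,\rho,\eta)=(b_{n-1},s_{n-1},2^{-n},\rho_n,\eta_n)$. We obtain a number
$\gamma$, which we may take to be at most $\eta_n$. Let $C_n$ be the set of
$x\in C$ such that
\[
\|x-w\|\le\|q-w\|+\eta_n,\qquad\|xd\|\le\gamma,\qquad\|dx\|\le\gamma,
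\]
for all $w\in W$ and $d\in\{d_1,\dots,d_n,\,b_{n-1}-s_{n-1}\}\subset D_q$.
This set is admissible by \eqref{cut}. By Lemma \ref{first} there is
$f_n\in C_n$ with $\dist(f_n^j,C_n)<\eta_n$ for all $j\ge1$. Then $f_n\in G$,
since $0\in W$ and $2\eta_n\le1$. So Lemma \ref{step} applies to $f_n$. It
completes the inductive step, and with $h_n=s_{n-1}+2^{-n}f_n$ it gives
\begin{equation}\label{tel2}
\|b_n^k-b_{n-1}^k-(h_n^k-s_{n-1}^k)\|\le\eta_n\rho_n^k,\qquad k\ge1 .
\end{equation}
Let $a=\lim_nb_n=\sum_n2^{-n}f_n\in C$.

The element $h_n^k-s_{n-1}^k$ is a linear combination of $f_n,\dots,f_n^k$
with nonnegative coefficients, whose sum is
$\lambda_{n,k}=s_n^k-s_{n-1}^k\le\rho_n^k$. Since $C_n$ is convex, this element
is within $\eta_n\rho_n^k$ of $\lambda_{n,k}y_{n,k}$, for some
$y_{n,k}\in C_n$. Summing \eqref{tel2} over $n$ and using \eqref{eta}, we get
\[
\Bigl\|a^k-\sum_{n\ge1}\lambda_{n,k}y_{n,k}\Bigr\|\le\frac{2\epsilon_k}3,
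\qquad\sum_{n\ge1}\lambda_{n,k}=1,\qquad
\sum_{n\ge1}\lambda_{n,k}\eta_n\le\frac{\epsilon_k}3 .
\]
This proves (a), and the case $w=0$ shows that $a$ is power bounded. Next,
$\|y_{n,k}d_m\|\le\eta_n$ for $n\ge m$, and
$\sum_{n<m}\lambda_{n,k}=s_{m-1}^k$. Hence
\[
\|a^kd_m\|\le Ms_{m-1}^k\|d_m\|+\epsilon_k(1+\|d_m\|)\to0
\]
as $k\to\infty$. The same holds for $d_ma^k$, which proves (b).

Finally, \eqref{eta} and \eqref{tel2} show that $a^k-a^{k+1}$ is within $1/k$
of
\[
\sum_{n\ge1}\bigl(h_n^k(1-h_n)-s_{n-1}^k(1-s_{n-1})\bigr).
\]
We have $\|h_n^k\|\le Ms_n^k$ and $\|1-h_n\|\le(2+M)2^{-n}$. So the norm of
this sum is at most $M(2+M)+2$ times
\[
\sum_{n\ge1}2^{-n}s_n^k=2\sum_{n\ge1}(s_{n+1}-s_n)s_n^k
\le2\int_0^1s^k\,ds=\frac2{k+1}.
\]
This proves (c).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be a closed subalgebra, or more generally a closed real Jordan
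subalgebra, of a unital Banach algebra $B$. Let $q\in B^{**}$, and let
$(\epsilon_k)$ be subexponential.
\begin{enumerate}
\item[(1)] The element $q$ is closed and lies in $A^{\perp\perp}$ iff it is
the weak* limit of a decreasing net of peak idempotents for $A$.
\item[(2)] Suppose that $q$ is as in {\rm(1)} and lies in the weak* closure of
a countable subset of $B$, as is automatic if $A$ is separable. Then $q$ is
equivalent to a peak idempotent for $A$. If $B$ is Arens regular, then such
$q$ are exactly the peak idempotents for $A$.
\item[(3)] The peaking elements $a\in A$ in {\rm(1)} and {\rm(2)} may be
chosen so that $\sup_kk\|a^k-a^{k+1}\|<\infty$ and
\[
\|a^k\|\le\|q\|+\epsilon_k,\qquad\|1-2a^k\|\le\|1-2q\|+\epsilon_k,
\qquad k\ge1 .
\]
\item[(4)] They may at the same time be chosen in any given subset of $A$
which is admissible for $q$. In particular, if $B$ is Arens regular and $q$ is
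splitting then they may be chosen in $\Ball(A)$, and even in
$\frac12\mathfrak F_A$ if $A^{\perp\perp}$ has a splitting identity.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(u_t)$ be a decreasing net of compact idempotents for $A$ with weak*
limit $q$. If $x\in F_{u_t}$ then $xu_s=u_sx=u_s$ for all $s\ge t$, and so
$x\in F_q$. Hence every $u_t$ is in $\wt{A\cap F_q}$, and so is $q$. With Lemma
\ref{basic} this gives one direction of (1).

Now let $q$ be closed and in $A^{\perp\perp}$. Fix an admissible set
$C\subset A$; by Theorem \ref{hay}, $A\cap F_q$ is one. All our peaking
elements will come from Proposition \ref{second}, applied to admissible
subsets of $C$, with $W=\{0,\frac12\}$ and the sequence $(\epsilon_k/2)$. So
(3) and the first assertion of (4) will hold. The rest of (4) then follows
from Theorem \ref{ury}.

For a finite set $\Phi\subset B^*$ let
\[
C_\Phi=\{x\in C:|\varphi(x-q)|\le1\text{ for all }\varphi\in\Phi\},
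\]
which is admissible by \eqref{cut}. We choose $a_\Phi\in C_\Phi$ by induction
on the size of $\Phi$, applying Proposition \ref{second} to $C_\Phi$ and
$S=\{1-a_\Psi:\Psi\subsetneq\Phi\}$. Let $u_\Phi$ be a weak* cluster point of
$(a_\Phi^k)$. By (c), $a_\Phi$ peaks at $u_\Phi$. By (a),
$u_\Phi\in\wt{C_\Phi}$. Since $\Phi$ eventually contains any given multiple of
any given functional, $u_\Phi\to q$ weak*. If $\Psi\subsetneq\Phi$ then (b)
gives $a_\Psi\in F_{u_\Phi}$, so $u_\Phi\le u_\Psi$ by Lemma \ref{basic}. This
proves (1).

Under the hypothesis of (2), $q\in B_0^{\perp\perp}$ for a separable closed
subalgebra $B_0$ of $B$. By Theorem \ref{hay}, $q$ is compact for $B_0$. Let
$S$ be a countable norm dense subset of $1-(B_0\cap F_q)$. Then $S\subset D_q$
and $1-q\in\wt S$. Apply Proposition \ref{second} to $C$ and $S$, and let $u$
be a weak* cluster point of the powers of the resulting element $a$. Then $a$
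peaks at $u$, and $q\le u$ because $a\in F_q$. By (b) we have $du=ud=0$ for
$d\in S$. Letting $d$ tend to $1-q$ gives $(1-q)\sq u=0=u\lz(1-q)$. So $u\le q$
by \eqref{order}, and $u$ is equivalent to $q$. If $B$ is Arens regular then
$u=q$. Conversely, a peak idempotent for $A$ is compact for $A$, and is a
cluster point of a sequence.
\end{proof}

We also obtain an exact criterion for contractive peaking, with no hypothesis
on the algebra.

\begin{corollary}\label{crit}
An element $q\in B^{**}$ is a decreasing weak* limit of idempotents at which
contractions in $A$ peak, iff $q$ is in the weak* closure of
$F_q\cap\Ball(A)$.
\end{corollary}

\begin{proof}
One direction follows from Theorem \ref{main} (4). For the other, suppose that
$a_t\in\Ball(A)$ peaks at $u_t$, and that $(u_t)$ decreases to $q$. We saw in
the last proof that $F_{u_t}\subset F_q$. So all powers of $a_t$ lie in
$F_q\cap\Ball(A)$, and the weak* closure of this set contains each $u_t$.
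\end{proof}

{\bf Remark.} (1) \ Theorem \ref{main} contains \cite[Theorem 3.4]{BN}. Let $B$
be a unital $C^*$-algebra. The peak projections of \cite{BN} are the
projections of the form $u(x)=\text{w*-}\lim_kx(x^*x)^k$ with $x\in\Ball(A)$.
They are compact, and are limits of sequences. If $a\in\Ball(A)$ and $(a^k)$
converges weak*, then the limit is the peak projection $u(\frac12(a+a^2))$, by
\cite[Lemma 1.3]{BRII} and its proof. If $a\in\frac12\mathfrak F_A$ then the
limit is $u(a)$ \cite[Corollary 3.3]{BN}. All projections in $B^{**}$ are
splitting, including the identity of $A^{\perp\perp}$ if $A$ has a cai. So
parts (1), (2) and (4) give the three assertions of \cite[Theorem 3.4]{BN}.
The statement there about arbitrary infima follows, as in that paper, from
$u(x)\wedge u(y)=u(\frac12(x+y))$.

(2) \ Without Arens regularity, `equivalent' cannot be improved to `equal' in
Theorem \ref{main} (2). Let $A=B=\ell^1(\mathbb Z)$, and let
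\[
q=\lim_m\lim_n\frac1m\sum_{j=1}^m\delta_{2^n+j},
\]
the limits being weak* along a free ultrafilter. This is an invariant mean. So
$F_q$ contains all probability measures, and $q$ is closed. Suppose that $a$
peaks at $q$, and let $d=1-\delta_1$. Then $0=qd$ is a weak cluster point of
$(a^kd)$. So $d$ is in the norm closure of $(1-a)B$, whence $\|a^kd\|\to0$.
Thus the bounded sequence of measures $\mu_k=|a^k|$ satisfies
$\|\mu_k-\delta_1\mu_k\|\to0$. Each set
$E_m=\{2^n+j:n\ge1,\ 1\le j\le m\}$ has upper Banach density zero, so
averaging over translates shows that $\lim_k\mu_k(E_m)=0$.

Choose $m_k\to\infty$ and $N_k\to\infty$ such that
$\mu_k(E_{m_k}\cup[2^{N_k},\infty))\to0$. Put $h(n)=\min\{m_k:N_k\ge n\}$ and
$E=\{2^n+j:n\ge1,\ 1\le j\le h(n)\}$. Then
$E\subset E_{m_k}\cup[2^{N_k},\infty)$ for each $k$, so $\mu_k(E)\to0$. But
$h(n)\to\infty$, so $q(\chi_E)=1$. This is a contradiction.

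\section{Peak idempotents and contractions}

We first recall some definitions from \cite{BP}. Let $J$ be a nonunital
$L^p$-operator algebra with a cai. Its \emph{multiplier unitization} $J^1$ is
$J+\mathbb C1$ with the norm $\sup\{\|xy\|:y\in\Ball(J)\}$. An element $x\in J$
is \emph{real positive} if its numerical range in $J^1$ lies in the closed
right half plane, or equivalently if $\|\exp(-tx)\|\le1$ for all $t\ge0$. The
algebra $J$ is \emph{bi-approximately unital} if the identity $e$ of $J^{**}$
satisfies $\|e\|\le1$ and $\|1-e\|\le1$ in $(J^1)^{**}$.

Blecher and Phillips conjectured that, for $1<p<\infty$, every
bi-approximately unital $L^p$-operator algebra has a real positive cai
\cite[Section 4, after Lemma 4.4]{BP}. For $p=2$ this holds by Read's theorem
\cite{Read}. It fails for all other $p$.

\begin{theorem}\label{lp}
Let $1\le p<\infty$ and $p\ne2$. There is a separable, commutative, Arens
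regular, closed unital algebra $B$ of operators on $\ell^p$, and a closed
idempotent $q\ne1$ in $B^{**}$ with $\|q\|=\|1-2q\|=1$, such that:
\begin{enumerate}
\item[(1)] The only contraction in $F_q$ is $1$. So $q$ is not a decreasing
limit of idempotents at which contractions peak.
\item[(2)] If $a\in B$ peaks at $q$, then the sequence $(\|a^k\|-1)$ is
subexponential.
\item[(3)] The ideal $J=D_q$ is bi-approximately unital, but has no nonzero
real positive elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r\in(2,\infty]$ be the larger of $p$ and its conjugate exponent. In
$\ell^r_3$ put $v_0=(1,1,0)$, $v_1=(1,-1,0)$ and $v_2=(0,0,1)$. Define an
operator $T=T(\alpha,\lambda,\mu)$ on $\ell^r_3$ by
\[
Tv_0=\alpha v_0,\qquad Tv_1=\lambda v_1,\qquad
Tv_2=\mu v_2+(\mu-\lambda)v_1 .
\]
It is diagonal in the basis $v_0,v_1,v_1+v_2$, with eigenvalues
$\alpha,\lambda,\mu$. Let $B$ be the algebra of convergent complex sequences,
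with the norm
\[
\|x\|=\sup_{m,n\ge1}\|T(x_m,x_n,x_{n+1})\| .
\]
This is an algebra norm equivalent to the supremum norm, so $B$ is separable
and Arens regular. If $p>2$, the direct sum of the matrices
$T(x_m,x_n,x_{n+1})$ is a unital isometric representation of $B$ on $\ell^p$.
If $p<2$ we use their transposes.

Identify $B^{**}$ with $\ell^\infty(\mathbb N\cup\{\infty\})$ as an algebra,
and let $q$ be the characteristic function of $\{\infty\}$. Then $F_q$
consists of the sequences with limit $1$, and $D_q=c_0$. The elements
$f_N=(\min\{n/N,1\})_n$ of $F_q$ converge weak* to $q$, so $q$ is closed.

The operator $T(1,-1,-1)$ is the isometry
$(z_1,z_2,z_3)\mapsto(z_2,z_1,-z_3)$. If $\alpha,\lambda\in[-1,1]$ then
$T(\alpha,\lambda,\lambda)$ is a convex combination of $\pm I$ and
$\pm T(1,-1,-1)$, so it is a contraction. Hence every $x\in B$ with entries in
$[-1,1]$ satisfies
\[
\|x\|\le1+\|T(0,0,1)\|\,\sup_n|x_{n+1}-x_n| .
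\]
In particular $\|1-2f_N\|\to1$ and $\|1-f_N\|\to1$. It follows that
$\|1-2q\|=\|q\|=\|1-q\|=1$.

We claim that there are constants $\sigma,\kappa>0$ such that
\begin{equation}\label{lower}
\|x\|\ge1+\sigma\min\{1,|x_{n+1}-x_n|\}^\kappa,\qquad x\in F_q,\ n\ge1 .
\end{equation}
Letting $m\to\infty$ shows that $\|x\|\ge\|T\|$, where $T=T(1,x_n,x_{n+1})$.
Write $\beta=|x_{n+1}-x_n|=\omega(x_{n+1}-x_n)$ with $|\omega|=1$. For $t\ge0$
we have
\[
T(1,1,t\omega)^{\mathrm t}=(1+t\beta,\ 1-t\beta,\ t\omega x_{n+1})^{\mathrm t}.
\]
If $r=\infty$, taking $t=1$ gives $\|T\|\ge1+\beta$. If $r<\infty$, we use
$|1+y|^r+|1-y|^r\ge2(1+y^2)^{r/2}\ge2+2y^2$ for real $y$. Take
$t=\beta^{2/(r-2)}$ and $\kappa=2r/(r-2)$, so that
$t^r=t^2\beta^2=\beta^\kappa$. Then
\[
\|T\|^r\ge\frac{2+2t^2\beta^2}{2+t^r}=1+\frac{\beta^\kappa}{2+\beta^\kappa}
\ge1+\tfrac13\min\{1,\beta\}^\kappa .
\]
By concavity of the $r$th root, \eqref{lower} holds with
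$\sigma=(4/3)^{1/r}-1$.

(1) \ By \eqref{lower}, a contraction in $F_q$ is a constant sequence, hence is
$1$. Now apply Corollary \ref{crit}.

(2) \ Since $a^k\to q$ weak*, we have $|a_n|<1$ for all $n$, and $a_n\to1$. So
$\|a^k\|>1$ by (1), and $|a_n|<|a_{n+1}|$ for infinitely many $n$. For such
$n$ we have $\lim_k|a_{n+1}^k-a_n^k|^{1/k}=|a_{n+1}|$. Applying \eqref{lower}
to $a^k$ gives
\[
\liminf_k\,(\|a^k\|-1)^{1/k}\ge|a_{n+1}|^\kappa .
\]
The right side tends to $1$ as $n\to\infty$.

(3) \ The elements $e_N=(1-f_N)/\|1-f_N\|$ form a cai for $J$. If $x\in B$ then
$xe_N\to x$ entrywise, so $\liminf_N\|xe_N\|\ge\|x\|$ by the definition of the
norm. Hence $B$ is isometrically the multiplier unitization of $J$. The
identity of $J^{**}$ is $1-q$, so $J$ is bi-approximately unital. If $x\in J$
is real positive, then $\exp(-tx)$ is a contraction in $F_q$ for every
$t\ge0$. By (1) it equals $1$, and so $x=0$.
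\end{proof}

Thus the first estimate in Theorem \ref{main} (3) holds in general for exactly
the subexponential sequences, even when $\|q\|=1$. On Hilbert space it is sharp
for each value of $\|q\|$ greater than $1$. The second estimate is already
sharp for the disk algebra $A(\mathbb D)$.

\begin{proposition}\label{disk}
For each $M\ge1$ there is a separable unital algebra $A$ of Hilbert space
operators, and a peak idempotent $q$ for $A$ of norm $M$, such that the
following holds for every $a\in A$ which peaks at $q$.
\begin{enumerate}
\item[(1)] If $M>1$ then $(\|a^k\|-\|q\|)$ dominates a subexponential sequence
for large $k$.
\item[(2)] If $M=1$ then $A$ is the disk algebra, and
$(\|1-2a^k\|-\|1-2q\|)$ dominates a subexponential sequence for large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be a $2\times2$ idempotent matrix of rank one and norm $M$. Let $A$
consist of the matrix functions $z\mapsto f(1)Q+f(z)(1-Q)$ on the closed disk,
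for $f\in A(\mathbb D)$, with the supremum norm. This algebra is isomorphic to
$A(\mathbb D)$, isometrically if $M=1$. Let $q$ correspond to the peak
projection $\chi=\chi_{\{1\}}$ of $\frac12(1+z)$. Then
$q=\chi\otimes1+(1-\chi)\otimes Q$. So $\|q\|=M$, and $\|1-2q\|=1$ if $M=1$.

Suppose that $a$ peaks at $q$ and corresponds to $f$. Then $f(1)=1$ and $|f|<1$
on $\mathbb D$. By the open mapping theorem, $f(\mathbb D)$ contains an arc of
the circle $|w|=\rho$, for values $\rho<1$ arbitrarily close to $1$. For each
such $\rho$, the function $f^k$ takes the value $-\rho^k$ for all large $k$.
For these $k$,
\[
\|a^k\|\ge\|(1+\rho^k)Q-\rho^k\|\ge M+(M-1)\rho^k,\qquad
\|1-2a^k\|\ge1+2\rho^k .
\]
Both assertions follow.
\end{proof}

{\bf Closing Remark.} One may ask whether `splitting' can be weakened to
`hermitian' in Theorem \ref{main} (4), as it can on $L^p$. It cannot. In the
proof of Theorem \ref{lp}, give $\mathbb C^3$ instead the norm
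\[
\|z_0v_0+z_1v_1+z_2v_2\|=\bigl((|z_0|^2+|z_1|^2)^2+|z_2|^4\bigr)^{1/4}.
\]
Now $T(\alpha,\lambda,\lambda)$ is a contraction for all complex
$\alpha,\lambda$ of modulus at most $1$. So $\|f_N+\lambda(1-f_N)\|\to1$ when
$|\lambda|=1$, and $q$ is hermitian. But if $\beta=|\mu-\lambda|>0$, then
applying $T(1,\lambda,\mu)$ to $v_0+\beta v_2$ gives
$\|T(1,\lambda,\mu)\|^4\ge1+\beta^4$. Thus once again the only contraction in
$F_q$ is $1$.

\begin{thebibliography}{99}

\bibitem{Ake} C. A. Akemann, {\em The general Stone--Weierstrass problem,}
J. Funct. Anal. 4 (1969), 277--294.

\bibitem{Bi} E. Bishop, {\em A minimal boundary for function algebras,}
Pacific J. Math. 9 (1959), 629--642.

\bibitem{Bl} D. P. Blecher, {\em Noncommutative peak interpolation revisited,}
Bull. London Math. Soc. 45 (2013), 1100--1106.

\bibitem{BHN} D. P. Blecher, D. M. Hay and M. Neal, {\em Hereditary
subalgebras of operator algebras,} J. Operator Theory 59 (2008), 333--357.

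\bibitem{BN} D. P. Blecher and M. Neal, {\em Open projections in operator
algebras II: Compact projections,} Studia Math. 209 (2012), 203--224;
arXiv:1109.5347.

\bibitem{BNJ} D. P. Blecher and M. Neal, {\em Noncommutative topology and
Jordan operator algebras,} Math. Nachr. 292 (2019), 481--510;
arXiv:1709.06710.

\bibitem{BO} D. P. Blecher and N. Ozawa, {\em Real positivity and approximate
identities in Banach algebras,} Pacific J. Math. 277 (2015), 1--59.

\bibitem{BP} D. P. Blecher and N. C. Phillips, {\em $L^p$-operator algebras
with approximate identities, I,} Pacific J. Math. 303 (2019), 401--457;
arXiv:1802.04424.

\bibitem{BRI} D. P. Blecher and C. J. Read, {\em Operator algebras with
contractive approximate identities,} J. Funct. Anal. 261 (2011), 188--217.

\bibitem{BRII} D. P. Blecher and C. J. Read, {\em Operator algebras with
contractive approximate identities II,} J. Funct. Anal. 264 (2013),
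1049--1067.

\bibitem{BRord} D. P. Blecher and C. J. Read, {\em Order theory and
interpolation in operator algebras,} Studia Math. 225 (2014), 61--95.

\bibitem{Co} P. J. Cohen, {\em Factorization in group algebras,} Duke Math. J.
26 (1959), 199--205.

\bibitem{Dal} H. G. Dales, {\em Banach algebras and automatic continuity,}
Oxford Univ. Press, 2000.

\bibitem{Gl} I. Glicksberg, {\em Measures orthogonal to algebras and sets of
antisymmetry,} Trans. Amer. Math. Soc. 105 (1962), 415--435.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, {\em $M$-ideals in Banach
spaces and Banach algebras,} Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{Hay} D. M. Hay, {\em Closed projections and peak interpolation for
operator algebras,} Integral Equations Operator Theory 57 (2007), 491--512.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, {\em Random walks on
discrete groups: boundary and entropy,} Ann. Probab. 11 (1983), 457--490.

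\bibitem{Read} C. J. Read, {\em On the quest for positivity in operator
algebras,} J. Math. Anal. Appl. 381 (2011), 202--214.

\bibitem{Ro} J. Rosenblatt, {\em Ergodic and mixing random walks on locally
compact groups,} Math. Ann. 257 (1981), 31--42.

\bibitem{Si} A. M. Sinclair, {\em Continuous semigroups in Banach algebras,}
London Math. Soc. Lecture Note Ser. 63, Cambridge Univ. Press, 1982.

\end{thebibliography}
\end{document}
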